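\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\inj}{\chi'_{\rm inj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The injective chromatic index of graphs with given\\ maximum degree and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring of a graph is {\em injective} if every color class is an induced star forest. Kostochka, Raspaud and Xu proved that a graph with maximum degree $\Delta$ and chromatic number $\chi$ has such a coloring with $(\chi-1)\lceil 27\Delta\ln\Delta\rceil$ colors, and it has been open whether the logarithm is needed. We show that the number of colors required in the worst case is $\Theta(\chi\Delta\ln(e\Delta/\chi))$ throughout the range $2\le\chi\le\Delta$. For bipartite graphs it is $(1/\ln^2 2+o(1))\Delta\ln\Delta$. Whenever $\chi=o(\Delta)$, we determine it within a factor of $1.31$, and we find the exact leading constant for graphs of codegree $o(\Delta)$.

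\medskip\noindent
{\small{\em Mathematics Subject Classification}: 05C15, 05C35, 05D40.}\\
{\small{\em Key words and phrases}: injective edge-coloring, induced star arboricity, chromatic number.}
\end{abstract}

\section{Introduction}
\subsection{Notation and definitions}

Graphs are finite and simple. We write $[n]=\{1,\ldots,n\}$, $N(v)$ for the neighborhood of $v$, and $E(A,B)$ for the set of edges between disjoint vertex sets $A$ and $B$. The {\em codegree} of a graph is the largest number of common neighbors of two distinct vertices.

Two edges of $G$ {\em conflict} if they lie in a common triangle, or if they are disjoint and some edge joins them. A set of edges is {\em good} if no two of its members conflict. An {\em injective edge-coloring} is a partition of $E(G)$ into good sets, and the {\em injective chromatic index} $\inj(G)$ is the least possible number of parts. Subsets of good sets are good, so we may use covers in place of partitions.

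A good set contains no triangle and no three-edge path, and no further edge of $G$ joins two of its vertices. It is therefore an induced star forest. Choose a {\em center} in each star (either end, if the star is a single edge) and call the other vertices {\em leaves}. The leaves form an independent set, and each of them is adjacent to exactly one center.

For integers $2\le\chi\le\Delta$, let $f(\Delta,\chi)$ be the largest value of $\inj(G)$ over graphs $G$ with maximum degree at most $\Delta$ and chromatic number at most $\chi$. Throughout,
$$M=\frac{\Delta}{\chi}\qquad\mbox{and}\qquad c_0=\frac{1}{2\ln^2 2}=1.0406\ldots$$

\subsection{Previous results}

The injective chromatic index goes back to Cardoso, Cerdeira, Cruz and Dominic~\cite{CCCD} and, under the name induced star arboricity, to Axenovich, D\"orr, Rollin and Ueckerdt~\cite{ADRU}. In terms of the maximum degree alone, Ferdjallah, Kerdjoudj and Raspaud~\cite{FKR} gave the upper bound $2(\Delta-1)^2$ for $\Delta\ge3$. Tian and Wang~\cite{TW} recently lowered it by $\Delta-3$ for $\Delta\ge 4$. Far fewer colors suffice when the chromatic number is small.

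\begin{theorem}[Kostochka, Raspaud and Xu~\cite{KRX}]\label{old}
If $2\le\chi\le\Delta$, then $f(\Delta,\chi)\le(\chi-1)\lceil27\Delta\ln\Delta\rceil$.
\end{theorem}

The lower bound for bipartite graphs in~\cite{KRX} is $\Delta$. Bradshaw, Clow and Xu~\cite{BCX} proved the bound $O(d^3\ln\Delta)$ for $d$-degenerate graphs. They recorded as open, even for $\chi=2$, the question whether the logarithm in Theorem~\ref{old} can be removed.

Related problems, in which the center of each edge is prescribed, have a longer history. Alon, Bar-Noy, Linial and Peleg~\cite{ABLP} studied schedules in which every processor of a radio network delivers a message to all its neighbors, and the order $\Delta\ln\Delta$ occurs there. The constant $1/\ln^22$ is familiar from group testing; see M\'ezard and Toninelli~\cite{MT} and Johnson, Aldridge and Scarlett~\cite{JAS}. We borrow two ideas from that subject: a correlation inequality gives lower bounds, and it pays to use all items about equally often. In our problem either end of an edge may be its center, and both the centers and the leaves must be independent.

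\subsection{Our results}

We start with an explicit bound, which is smaller than that of Theorem~\ref{old} for all values of the parameters. Its proof is deterministic.

\begin{theorem}\label{explicit}
If $2\le\chi\le\Delta$, then $f(\Delta,\chi)\le\chi\Delta\,\big(7\lceil\log_3(\Delta/\chi)\rceil+2\big)$.
\end{theorem}

Our main results are the next two theorems. The first shows that the remaining logarithm is necessary for every $\chi$.

\begin{theorem}\label{lower}
For every $\eps>0$ there is $M_0$ with the following property. If $\chi\ge2$ and $\Delta\ge M_0\chi$, then some graph $G$ with maximum degree at most $\Delta$, chromatic number $\chi$ and codegree at most $\eps\Delta$ satisfies
$$\inj(G)\ge(c_0-\eps)\,\chi\Delta\ln(\Delta/\chi).$$
\end{theorem}

\begin{theorem}\label{upper}
For every $\eps>0$ there are $\eta>0$ and $M_0$ with the following property. Let $\chi\ge2$ and $\Delta\ge M_0\chi$, and let $G$ have maximum degree at most $\Delta$ and chromatic number at most $\chi$. Then
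$$\inj(G)\le(e/2+\eps)\,\chi\Delta\ln(\Delta/\chi).$$
If in addition $\chi=2$ or $G$ has codegree at most $\eta\Delta$, then
$$\inj(G)\le(c_0+\eps)\,\chi\Delta\ln(\Delta/\chi).$$
\end{theorem}

Thus $c_0$ is the exact constant for bipartite graphs, and also for graphs of codegree $o(\Delta)$ with any $\chi=o(\Delta)$. For unrestricted graphs with $\chi\ge3$ we do not determine the constant: our bounds differ by the factor $e\ln^22<1.31$.

\begin{corollary}\label{cor}
We have $f(\Delta,\chi)=\Theta\big(\chi\Delta\ln(e\Delta/\chi)\big)$ for all $2\le\chi\le\Delta$, with absolute implied constants. Moreover, as $\Delta\to\infty$,
$$f(\Delta,2)=\Big(\frac{1}{\ln^22}+o(1)\Big)\Delta\ln\Delta .$$
\end{corollary}

Section~2 contains the proof of Theorem~\ref{explicit}, and Section~3 that of Theorem~\ref{upper}. Theorem~\ref{lower} and Corollary~\ref{cor} are proved in Section~4.

\section{A bound for all degrees and chromatic numbers}

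For disjoint independent sets $S$ and $Y$, put
$$J(S,Y)=\{xy:\ y\in Y,\ N(y)\cap S=\{x\}\}.$$
This is an induced star forest with centers in $S$, so it is good. Sets of this kind also underlie the proof of Theorem~\ref{old}. We cover most edges by such sets and treat the rest greedily.

\begin{lemma}\label{greedy}
Let $G$ have maximum degree at most $\Delta$, let $F\subseteq E(G)$, and let $d$ be a positive integer. If every vertex meets at most $d$ edges of $F$, then $F$ can be covered by $2d\Delta$ good sets.
\end{lemma}

{\bf Proof.} Every edge that conflicts with $uv$ has an end in $(N(u)\cup N(v))-\{u,v\}$. So $uv$ conflicts with at most $2(\Delta-1)d$ edges of $F$, and we can color greedily.\qed

\medskip
The next proof adapts the weighting argument used for majority colorings of digraphs by Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and by Knox and \v{S}\'amal~\cite{KS}.

\begin{lemma}\label{third}
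Let $Y$ be an independent set in $G$ and let $X\subseteq V(G)-Y$. Let $D\ge1$ and $m\ge0$ be integers, and suppose that every vertex has at most $D$ neighbors in $X$. Then there are $7Dm$ good sets that, for each $x\in X$, leave at most $3^{-m}|N(x)\cap Y|$ edges from $x$ to $Y$ uncovered.
\end{lemma}

{\bf Proof.} Let sets $U_x\subseteq N(x)\cap Y$ be given for $x\in X$. By induction on $m$, it suffices to find $7D$ good sets that cover, for each $x$, at least two thirds of the edges from $x$ to $U_x$.

Define a matrix $W$ indexed by $X$ as follows: $W_{xx'}=|U_x\cap N(x')|/|U_x|$ if $x\ne x'$ and $U_x\ne\emptyset$, and $W_{xx'}=0$ otherwise. Its row sums are at most $D-1$. Hence the row vector $u=\sum_{j\ge0}{\bf 1}(W/D)^j$ is finite and positive, and $uW\le Du$.

Among the proper colorings $\varphi:X\to[7D]$ of $G[X]$, choose one minimizing the sum of $u_xW_{xx'}$ over ordered pairs with $\varphi(x)=\varphi(x')$. Fix $x$, and for each color $a$ let
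$$g(a)=\sum_{x':\,\varphi(x')=a}(u_xW_{xx'}+u_{x'}W_{x'x}).$$
Then $\sum_ag(a)\le2Du_x$. At least $6D$ colors are missing from the neighbors of $x$, and recoloring $x$ with such a color $a$ changes the minimized sum by $g(a)-g(\varphi(x))$. Therefore $g(\varphi(x))\le u_x/3$, and so
$$\sum_{x':\,\varphi(x')=\varphi(x)}W_{xx'}\le\frac13 .$$
Thus at most a third of the vertices in $U_x$ have a neighbor other than $x$ of color $\varphi(x)$. The sets $J(\varphi^{-1}(a),Y)$, $a\in[7D]$, are as required.\qed

\medskip
{\bf Proof of Theorem~\ref{explicit}.} Let $V_1,\ldots,V_\chi$ be the color classes of a proper coloring of $G$. For each $i$, apply Lemma~\ref{third} with $Y=V_i$, $X=V(G)-V_i$, $D=\Delta$ and $m=\lceil\log_3M\rceil$. Every vertex then meets at most $\Delta/M=\chi$ uncovered edges. By Lemma~\ref{greedy}, another $2\chi\Delta$ good sets cover them.\qed

\section{Graphs with large ratio of degree to chromatic number}

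In this section $G$ has maximum degree at most $\Delta$ and a proper coloring with classes $V_1,\ldots,V_\chi$. We assume $M\ge3$, so that
\begin{equation}\label{power}
M^\chi\ge M\chi=\Delta .
\end{equation}

We use two standard tools (see~\cite{AS}). The first is the Local Lemma: if each of finitely many events has probability at most $q$ and is mutually independent of all but at most $d$ others, and $eq(d+1)\le1$, then with positive probability none occurs. The second is Chernoff's bound: if $Z$ is a sum of independent indicators, $\mu=\E Z$ and $0<\gamma\le1$, then
$$\Pr[Z\le(1-\gamma)\mu]\le e^{-\gamma^2\mu/2}\qquad\mbox{and}\qquad\Pr[Z\ge(1+\gamma)\mu]\le e^{-\gamma^2\mu/3}.$$

\subsection{Random independent sets}

The following distribution is due to Shearer~\cite{Sh}. We include the short proof.

\begin{lemma}[\cite{Sh}]\label{shearer}
Let $H$ have maximum degree at most $D$, where $D\ge1$, and let $p=1/(e(D+1))$. There is a random independent set $S$ in $H$ such that $\Pr[I\subseteq S]=p^{|I|}$ for every independent set $I$. If $A$ and $B$ are disjoint and no edge joins them, then the random variables $S\cap A$ and $S\cap B$ are independent.
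\end{lemma}

{\bf Proof.} Let $Z(U)$ be the sum of $(-p)^{|I|}$ over independent $I\subseteq U$, and let $a=D/(D+1)$. We show by induction on $|U|$ that $Z(U)\ge aZ(U-v)>0$ for $v\in U$. The induction hypothesis gives $Z(U-v-N(v))\le a^{-D}Z(U-v)\le eZ(U-v)$. Hence
$$Z(U)=Z(U-v)-pZ(U-v-N(v))\ge(1-ep)Z(U-v)=aZ(U-v).$$
For independent $I$, set
$$\Pr[S=I]=p^{|I|}Z(V(H)-I-N(I))=\sum_{I'\supseteq I}(-1)^{|I'|-|I|}p^{|I'|},$$
where $I'$ ranges over independent sets. M\"obius inversion yields $\Pr[I\subseteq S]=p^{|I|}$; the case $I=\emptyset$ shows that the total mass is $1$. The numbers $\Pr[I\subseteq S]$ with $I\subseteq A\cup B$ determine the law of $S\cap(A\cup B)$. They factor over $A$ and $B$, which proves the last claim.\qed

\begin{defn}
Let $Y$ be an independent set in $G$. A {\em $(p,b)$-sample for $Y$} is a random independent set $S\subseteq V(G)-Y$ with the following properties.
\begin{itemize}
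\item[(S1)] $\Pr[x\in S]=p$ for every $x\notin Y$, and $\Pr[I\subseteq S]\le(2/\Delta)^{|I|}$ for every vertex set $I$.
\item[(S2)] The random variables $S\cap A$ and $S\cap B$ are independent whenever $A$ and $B$ are at distance at least $3$ in $G$.
\item[(S3)] $\Pr[xy\in J(S,Y)]\ge(1-b)p$ for every edge $xy$ with $y\in Y$.
\end{itemize}
\end{defn}

\begin{lemma}\label{samples}
Let $Y$ be an independent set in $G$.\\
(a) There is a $\big(\frac{1}{e(\Delta+1)},\frac1e\big)$-sample for $Y$.\\
(b) For every $\gamma>0$ there are $\eta>0$ and $\Delta_0$, depending only on $\gamma$, such that the following holds. If $\Delta\ge\Delta_0$, and either $G-Y$ has no edges or $G$ has codegree at most $\eta\Delta$, then there is a $\big(\frac{\ln2}{\Delta},\frac12+\gamma\big)$-sample for $Y$.
\end{lemma}

{\bf Proof.} Let $H=G-Y$. For (a), apply Lemma~\ref{shearer} to $H$ with $D=\Delta$. Properties (S1) and (S2) are immediate, and $\Pr[xy\in J(S,Y)]\ge p-(\Delta-1)p^2\ge(1-1/e)p$.

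For (b), let $p=(\ln2)/\Delta$ and note that $(1-p)^{\Delta-1}\ge1/2$. If $H$ has no edges, include its vertices in $S$ independently with probability $p$.

Otherwise we use the familiar selection by random priorities. Give the vertices $v$ of $H$ independent uniform marks $\tau_v\in[0,1]$. Call $v$ a {\em candidate} if $\tau_v\le2/\Delta$ and $\tau_v<\tau_u$ for all $u\in N_H(v)$. For large $\Delta$ this has probability
$$p_v=\int_0^{2/\Delta}(1-\tau)^{d_H(v)}\,d\tau\ge\frac{1-e^{-2}}{\Delta+1}\ge p .$$
Put each candidate $v$ into $S$ independently with probability $p/p_v$. Then (S1) and (S2) hold.

Let $I$ be an independent $m$-set in $H$. Given marks at most $2/\Delta$ on $I$, all vertices of $I$ are candidates with probability
$$\prod_{u\in N_H(I)}\Big(1-\max_{v\in I\cap N(u)}\tau_v\Big).$$
At most $m^2\eta\Delta$ vertices $u$ have more than one neighbor in $I$. So the ratio of this product to $\prod_{v\in I}(1-\tau_v)^{d_H(v)}$ lies between $1$ and $(1-2/\Delta)^{-m^3\eta\Delta}$. Integrating over the marks, we get
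\begin{equation}\label{almost}
\Pr[I\subseteq S]=(1+O_m(\eta))p^m .
\end{equation}

Now take an edge $xy$ with $y\in Y$, and let $U=N(y)-x$. By inclusion--exclusion,
$$\Pr[xy\in J(S,Y)]=p\sum_{m\ge0}(-1)^m\Sigma_m,\qquad\mbox{where}\quad\Sigma_m=\frac1p\sum_{I\subseteq U,\ |I|=m}\Pr[I\cup\{x\}\subseteq S].$$
Each vertex of $N(y)$ has at most $\eta\Delta$ neighbors in $N(y)$. Thus $I\cup\{x\}$ is independent for all but $O_m(\eta\Delta^m)$ of these sets $I$, and~\eqref{almost} gives $\Sigma_m=\binom{|U|}{m}p^m+O_m(\eta)$. By (S1), both $\Sigma_m$ and $\binom{|U|}{m}p^m$ are at most $3\cdot2^m/m!$. Choose $m_0$ with $\sum_{m>m_0}3\cdot2^m/m!\le\gamma/2$, and then $\eta$ so small that the errors for $m\le m_0$ total at most $\gamma/2$. We obtain
$$\Pr[xy\in J(S,Y)]\ge p\big((1-p)^{|U|}-\gamma\big)\ge p(1/2-\gamma),$$
which is (S3).\qed

\subsection{Edges at exceptional vertices}

The random construction below will serve some centers badly. The next lemma covers their edges at small cost, provided that no neighborhood contains many of them.

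\begin{lemma}\label{repair}
Let $X_i\subseteq V(G)-V_i$ for $i\in[\chi]$, and let $D$ be a positive integer. If every vertex has at most $D$ neighbors in each $X_i$, then $F=\bigcup_iE(X_i,V_i)$ can be covered by $O(\chi D\ln M+\chi\Delta)$ good sets.
\end{lemma}

{\bf Proof.} First apply Lemma~\ref{third} to each pair $X_i,V_i$ with $m=\lceil\log_3M\rceil$. Afterwards every vertex is the end in $X_i$ of at most $\chi$ uncovered edges of the sets $E(X_i,V_i)$, counted over all $i$.

Next let $p=1/(e(D+1))$ and $k=\lceil4(\ln M)/p\rceil$. For each $i$, take $k$ sets $S$ distributed as in Lemma~\ref{shearer} for $G[X_i]$, all chosen independently, and use the good sets $J(S,V_i)$. Fix $y\in V_i$. A given edge from $y$ to $X_i$ lies in $J(S,V_i)$ with probability at least $p-Dp^2\ge p/2$, and these events are disjoint for distinct edges at $y$. So the probability that at least $z=10\chi$ edges from $y$ to $X_i$ stay uncovered is at most
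$$\binom{\Delta}{z}e^{-kzp/2}\le\Big(\frac{eM}{10}\Big)^zM^{-2z}\le M^{-10\chi}\le\Delta^{-10},$$
by~\eqref{power}. This event is determined by the intersections of the random sets with $N(y)$. It is therefore mutually independent of the corresponding events at distance at least $4$ from $y$, that is, of all but at most $\Delta^4$ of them. By the Local Lemma we can avoid them all.

Now every vertex meets at most $11\chi$ uncovered edges of $F$, and Lemma~\ref{greedy} finishes the proof.\qed

\subsection{From samples to colorings}

Theorem~\ref{upper} will follow from Lemma~\ref{samples} and the next statement.

\begin{theorem}\label{general}
For every $\eps\in(0,1)$ there is $M_0$ such that the following holds for $M\ge M_0$. Suppose that $\frac1{4\Delta}\le p\le\frac1\Delta$ and $\frac13\le b\le\frac23$, and that there is a $(p,b)$-sample for each $V_i$. Then
$$\inj(G)\le(1+9\eps)\,\frac{\chi\ln M}{2p\ln(1/b)} .$$
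\end{theorem}

{\bf Proof.} By Lemma~\ref{greedy}, we can afford to miss a fraction $O(1/M)$ of the edges at a vertex of degree $\Delta$. We gain a factor $M^{-1/2}$ from each end of an edge. Define
$$t=\frac{(1+2\eps)\ln M}{2\ln(1/b)},\qquad k=\Big\lceil\frac{(1+2\eps)t}{p}\Big\rceil,\qquad K=\Big\lceil\frac{400}{\eps^2}\Big\rceil,\qquad r=K\chi .$$
Then $b^t=M^{-1/2-\eps}$, $t\ge0.4\ln M$, $k=O(\Delta\ln M)$ and $r/\Delta=K/M$. We take $M$ large in terms of $\eps$.

For each $i$, take $k$ copies $S_{i,1},\ldots,S_{i,k}$ of the sample for $V_i$, with all $\chi k$ sets chosen independently. An edge is {\em $i$-covered} if it lies in some $J(S_{i,\ell},V_i)$. A vertex $x\notin V_i$ is {\em $i$-light} if it lies in fewer than $t$ of the sets $S_{i,\ell}$. It is {\em $i$-unlucky} if it is not $i$-light and more than $M^{-1/2}|N(x)\cap V_i|$ of its edges to $V_i$ are not $i$-covered. Let $X_i$ be the set of vertices that are $i$-light or $i$-unlucky.

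In the three claims below, $i$ is fixed, $S$ is one sample for $V_i$, and $R=\{x_1,\ldots,x_r\}$ is a set of $r$ vertices outside $V_i$.

\medskip
{\bf Claim 1.} {\em All vertices of $R$ are $i$-light with probability at most $M^{-\eps^2r/10}$.}

By (S1), $\Pr[S\cap R\ne\emptyset]\ge rp-2r^2/\Delta^2=(1-O(K/M))rp$. Hence the number of sets $S_{i,\ell}$ meeting $R$ is binomial with mean at least $(1+\eps)tr$. If all of $R$ is $i$-light, this number is less than $tr$. By Chernoff's bound, this has probability at most $e^{-\eps^2tr/4}\le M^{-\eps^2r/10}$.

\medskip
{\bf Claim 2.} {\em Let $y_h\in N(x_h)\cap V_i$ for $h\in[r]$; these vertices need not be distinct. The probability that no $x_h$ is $i$-light and no edge $x_hy_h$ is $i$-covered is at most $(eb^t)^r$.}

Let $\theta=1/b$. Define $\xi(S)=\theta^{|S\cap R|}$ if $J(S,V_i)$ contains none of the edges $x_hy_h$, and $\xi(S)=0$ otherwise. By (S1),
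$$\E\,\theta^{|S\cap R|}=\sum_{I\subseteq R}(\theta-1)^{|I|}\Pr[I\subseteq S]=1+(\theta-1)rp+O(r^2/\Delta^2).$$
The $r$ events ``$S\cap R=\{x_h\}$ and $x_hy_h\in J(S,V_i)$'' are disjoint. By (S1) and (S3), each has probability at least $(1-b)p-4r/\Delta^2$. On each of them $\theta^{|S\cap R|}=\theta$ and $\xi(S)=0$. Since $\theta(1-b)=\theta-1$, the linear terms cancel and $\E\,\xi(S)\le1+O(r^2/\Delta^2)$. Therefore
$$\E\prod_{\ell=1}^k\xi(S_{i,\ell})\le\exp\big(O(kr^2/\Delta^2)\big)\le\exp\Big(O\Big(\frac{rK\ln M}{M}\Big)\Big)\le e^r .$$
On the event in the claim this product is at least $\theta^{tr}$. Markov's inequality proves the claim.

\medskip
{\bf Claim 3.} {\em All vertices of $R$ are $i$-unlucky with probability at most $(eM^{-\eps})^r\le M^{-\eps^2r/10}$.}

We may assume that every $x_h$ has a neighbor in $V_i$. Choose $y_h\in N(x_h)\cap V_i$ uniformly, independently of each other and of the samples. If all of $R$ is $i$-unlucky, then the event of Claim~2 has conditional probability at least $M^{-r/2}$. So the probability in question is at most $M^{r/2}(eb^t)^r=(eM^{-\eps})^r$.

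\medskip
We now introduce two kinds of bad events. Put $D_0=\lceil\Delta/\ln M\rceil$, so that $D_0\ge r$. Let $A_{v,i}$ be the event that $v$ has at least $D_0$ neighbors that are $i$-light, or at least $D_0$ that are $i$-unlucky. Counting $r$-sets of such neighbors and using Claims~1 and~3, we get
$$\Pr[A_{v,i}]\le2\,\frac{\binom{\Delta}{r}}{\binom{D_0}{r}}\,M^{-\eps^2r/10}\le2\big(eM^{-\eps^2/10}\ln M\big)^r\le M^{-\eps^2r/20}\le\Delta^{-20}.$$
The last step uses~\eqref{power} and the choice of $K$.

An edge $xy$ with $x\in V_j$ and $y\in V_i$ is {\em residual} if it is neither $i$-covered nor $j$-covered, $x\notin X_i$ and $y\notin X_j$. For $y\in V_i$, let $B_y$ be the event that $y$ meets at least $r$ residual edges. Condition on all $S_{j,\ell}$ with $j\ne i$. These sets determine
$$R_y=\bigcup_{j\ne i:\ y\notin X_j}\{x\in N(y)\cap V_j:\ xy\mbox{ is not $j$-covered}\},$$
and $|R_y|\le M^{-1/2}\Delta$ by the definition of $X_j$. If $xy$ is residual, then $x\in R_y$, the vertex $x$ is not $i$-light, and $xy$ is not $i$-covered. The conditioning does not affect the sets $S_{i,\ell}$, so Claim~2 with $y_1=\dots=y_r=y$ gives
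$$\Pr[B_y]\le\Big(\frac{eM^{-1/2}\Delta}{r}\Big)^r\big(eM^{-1/2-\eps}\big)^r=\Big(\frac{e^2M^{-\eps}}{K}\Big)^r\le\Delta^{-20}.$$

The events $A_{v,i}$ and $B_v$ are determined by the intersections of the samples with the ball of radius $3$ about $v$. By (S2), each is mutually independent of all bad events at vertices at distance at least $9$ from $v$. This leaves at most $(\chi+1)\Delta^9\le\Delta^{10}$ events. By the Local Lemma, we can choose the samples so that no bad event occurs.

Use the $\chi k$ good sets $J(S_{i,\ell},V_i)$. Every uncovered edge is residual or lies in some $E(X_i,V_i)$. By Lemma~\ref{greedy}, the residual edges need at most $2K\chi\Delta$ good sets. By Lemma~\ref{repair} with $D=2D_0$, the others need $O(\chi\Delta)$. Altogether,
$$\inj(G)\le(1+2\eps)^2\,\frac{\chi\ln M}{2p\ln(1/b)}+O(K\chi\Delta).$$
The first term has order $\chi\Delta\ln M$, and $(1+2\eps)^2\le1+8\eps$. The theorem follows for large $M$.\qed

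\medskip
{\bf Proof of Theorem~\ref{upper}.} For the samples in parts (a) and (b) of Lemma~\ref{samples}, the quantity $1/(2p\ln(1/b))$ equals
$$\frac{e(\Delta+1)}{2}\qquad\mbox{and}\qquad\frac{\Delta}{2\ln2\cdot\ln(2/(1+2\gamma))},$$
respectively. The second is $(c_0+O(\gamma))\Delta$. If $\chi=2$, then each $G-V_i$ has no edges, so (b) applies whatever the codegree is. It remains to apply Theorem~\ref{general}, with its parameter $\eps$ and with $\gamma$ sufficiently small.\qed

\section{Lower bounds}

We first construct a bipartite graph in which it is expensive even to cover most of the edges. We then join $\chi$ copies of it so that each color is useful in essentially only two of them.

\subsection{A random bipartite graph}

In a bipartite graph with parts $X$ and $Y$, call a set of edges {\em one-sided} if it is contained in $J(S,Y)$ for some $S\subseteq X$, or in $J(S,X)$ for some $S\subseteq Y$.

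We use Harris' inequality (see~\cite{AS}): in a random graph with independent edges, the probability that several increasing events all occur is at least the product of their probabilities. We also need
\begin{equation}\label{lnln}
\ln z\cdot\ln(1-z)\le\ln^22\qquad\mbox{for }0<z<1 .
\end{equation}
Indeed, the left side is symmetric about $1/2$, and its derivative has the sign of $(1-z)\ln(1-z)-z\ln z$. This function is concave on $[0,1/2]$ and vanishes at both ends, so it is nonnegative there.

\begin{lemma}\label{gadget}
For every $\eps\in(0,0.1)$ there is $d_0$ with the following property. Let $d\ge d_0$ be an integer and let $0<\lambda\le(1-\eps)\ln d$. Then there is a bipartite graph $H$ with parts of a common size $n\ge d$, maximum degree at most $(1+\eps)d$ and codegree at most $\eps d/2$, in which every family of at most $(1-\eps)\lambda d/\ln^22$ one-sided sets leaves at least $nde^{-\lambda}/8$ edges uncovered.
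\end{lemma}

{\bf Proof.} Put
$$L=\lceil\ln^2d\rceil,\qquad n=Ld,\qquad q=1/L,\qquad k=\lfloor(1-\eps)\lambda d/\ln^22\rfloor\le3d\ln d .$$
Let $H$ have parts $X$ and $Y$ of size $n$, with each pair in $X\times Y$ forming an edge independently with probability $q$. By Chernoff's bound, the degree and codegree conditions hold with probability $1-o(1)$ as $d\to\infty$. With probability $1-o(1)$ there is also no induced matching with $L^2$ edges, since the expected number of these is at most $(n^2e^{-q(L^2-1)})^{L^2}=o(1)$.

In the definition of a one-sided set we may assume that every vertex of $S$ meets an edge of the set. Choosing one such edge at each vertex of $S$ gives an induced matching. So we only need to consider sequences $S_1,\ldots,S_k$ in which each $S_c$ lies in one part and has fewer than $L^2$ vertices. There are at most $(2n+1)^{kL^2}\le\exp(6dL^3)$ such sequences. Fix one of them before exposing $H$, and let $J_c$ be $J(S_c,Y)$ or $J(S_c,X)$, as appropriate.

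\medskip
{\bf Step 1: Discarding a few vertices.} Call a vertex {\em popular} if it lies in more than $L^2$ of the sets $S_c$. There are at most $k$ popular vertices. Let $T_c$ be $S_c$ with its popular vertices removed. Obtain $X'$ and $Y'$ from $X$ and $Y$ by deleting the popular vertices and all sets $T_c$ with $|T_c|<2/\eps$. Since $k=o(n)$, both $X'$ and $Y'$ have size $(1-o(1))n$.

\medskip
{\bf Step 2: The expected number of uncovered edges.} For $x\in X'$ and $y\in Y'$, let $F_{xy}$ be the event that all of the following hold:
\begin{itemize}
\item $xy\in E(H)$;
\item $y$ has a neighbor in $T_c-x$ whenever $x\in T_c$;
\item $x$ has a neighbor in $T_c-y$ whenever $y\in T_c$.
\end{itemize}
On this event, $xy$ is an edge that lies in no $J_c$. By Harris' inequality,
$$\Pr[F_{xy}]\ge qe^{-w(x)-w(y)},\qquad\mbox{where}\quad w(v)=-\sum_{c:\,v\in T_c}\ln\big(1-(1-q)^{|T_c|-1}\big).$$
Suppose that $|T_c|=m\ge2/\eps$, and let $z=(1-q)^{m-1}$. Then $-\ln z\ge q(m-1)$. By~\eqref{lnln}, the contribution of $T_c$ to $\sum_{v\in X'\cup Y'}w(v)$ is at most
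$$-m\ln(1-z)\le\frac{m}{m-1}\,L\ln z\ln(1-z)\le\frac{L\ln^22}{1-\eps/2}.$$
Smaller sets $T_c$ contribute nothing, so $\sum_{v\in X'\cup Y'}w(v)\le\frac{1-\eps}{1-\eps/2}\lambda n$. For large $d$, the average of $w(x)+w(y)$ over $X'\times Y'$ is therefore at most $\lambda$. By convexity,
\begin{equation}\label{mean}
\mu:=\sum_{x\in X',\,y\in Y'}\Pr[F_{xy}]\ge q|X'||Y'|e^{-\lambda}\ge\tfrac12nde^{-\lambda}\ge\tfrac12d^{1+\eps}.
\end{equation}

{\bf Step 3: Concentration.} For a vertex $v$ that is not popular, let $C(v)$ consist of $v$ and all vertices sharing a set $T_c$ with $v$. Then $|C(v)|\le L^4$, and $v'\in C(v)$ if and only if $v\in C(v')$. The event $F_{xy}$ involves only the pairs in $C(x)\times\{y\}$ and $\{x\}\times C(y)$. Thus every event involves at most $2L^4$ pairs, and every pair is involved in at most $2L^4$ events. Greedily split the events into $\Gamma=4L^8$ classes so that events in one class involve disjoint sets of pairs. Within a class, the events are independent.

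Consider the classes whose probabilities sum to at least $\mu/(2\Gamma)$. Together they account for at least $\mu/2$. In each of them, at least half of the expected number of events occur, except with probability $e^{-\mu/(16\Gamma)}$. So the probability that fewer than $\mu/4$ events $F_{xy}$ occur is at most
$$\Gamma e^{-\mu/(16\Gamma)}\le4L^8\exp\Big(-\frac{d^{1+\eps}}{128L^8}\Big).$$
This is still $o(1)$ after multiplication by $\exp(6dL^3)$. Since $\mu/4\ge nde^{-\lambda}/8$ by~\eqref{mean}, the union bound over all sequences completes the proof.\qed

\subsection{Proofs of Theorem~\ref{lower} and Corollary~\ref{cor}}

{\bf Proof of Theorem~\ref{lower}.} We may assume $\eps<0.1$, and it suffices to prove the bound with $(1-O(\eps))c_0$ in place of $c_0-\eps$. Let $M$ be large, and put
$$d=\lfloor(1-2\eps)\Delta\rfloor,\qquad\lambda=(1-2\eps)\ln M,\qquad k^*=\frac{(1-\eps)\lambda d}{\ln^22}.$$
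Since $d\ge\Delta/2\ge M$, Lemma~\ref{gadget} provides a graph $H$ with parts of size $n$. Let
$$\beta=M^{\eps-1},\qquad s=\lceil2\beta n\rceil\le3\beta n,\qquad a=\lceil M^{1-\eps/2}\rceil .$$
There are permutations $\sigma_1,\ldots,\sigma_a$ of $[2n]$ such that
\begin{equation}\label{mix}
\mbox{for all $s$-sets $U,W\subseteq[2n]$, some $\sigma_\ell(U)$ meets $W$.}
\end{equation}
Indeed, independent uniform permutations violate~\eqref{mix} with probability at most
$$\binom{2n}{s}^2(1-\beta)^{sa}\le\big(e^2M^2\exp(-M^{\eps/2})\big)^s<1 .$$

The graph $G$ has vertex classes $V_i=[2n]\times\{i\}$ for $i\in\mathbb Z_\chi$, and edges of two kinds.
\begin{itemize}
\item For each $i$, place a copy $H_i$ of $H$ between the first half of $V_i$ and the second half of $V_{i+1}$. These copies are vertex-disjoint.
\item For all $i\ne j$, join $(u,i)$ to $(v,j)$ if $u=v$ or if some $\sigma_\ell$ maps one of $u,v$ to the other.
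\end{itemize}
The classes $V_i$ are independent and $G$ contains $K_\chi$, so $G$ has chromatic number $\chi$. Each vertex meets at most $(2a+1)\chi\le\eps\Delta/4$ edges of the second kind. Hence $G$ has maximum degree at most $\Delta$ and codegree at most $\eps\Delta$.

We claim that
\begin{equation}\label{align}
\mbox{for every independent set $I$ in $G$, there is $i$ with $|I-V_i|<3s$.}
\end{equation}
The sets $U_i=\{u:(u,i)\in I\}$ are pairwise disjoint. If~\eqref{align} fails, then they can be divided into two groups whose unions both have size at least $s$. To do so, let the first group be a single $U_i$ of size at least $s$ if there is one; otherwise add sets to it until their total size first reaches $s$. Now~\eqref{mix} gives an edge inside $I$, a contradiction.

Suppose that $G$ has an injective edge-coloring with $k\le(1-\eps)\chi k^*/2$ colors. The leaves of each color form an independent set. Assign to the color a {\em type} $i$ given by~\eqref{align} for this set, and call an edge of this color {\em stray} if its leaf is outside $V_i$. Since $k\le2\chi d\ln M$, the total number of stray edges is at most
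\begin{equation}\label{stray}
3sk\le18\,\chi nd\,M^{\eps-1}\ln M .
\end{equation}

Let $k_i$ be the number of colors of type $i$. Since $\sum_i(k_i+k_{i+1})=2k$, at least $\eps\chi$ indices $i$ satisfy $k_i+k_{i+1}\le k^*$. Fix such an $i$. An edge of $H_i$ that is not stray has a color of type $i$ or $i+1$. For each such color, the edges of $H_i$ that have this color and are not stray form a one-sided set, because their leaves all lie in one part of $H_i$. By Lemma~\ref{gadget}, $H_i$ contains at least $nde^{-\lambda}/8$ stray edges.

Thus $G$ has at least $\eps\chi nd\,M^{2\eps-1}/8$ stray edges. Comparison with~\eqref{stray} gives $\eps M^\eps\le144\ln M$, which is false for large $M$. Therefore
$$\inj(G)>(1-\eps)\chi k^*/2=(1-\eps)^2(1-2\eps)\,c_0\,\chi d\ln M,$$
as required.\qed

\medskip
{\bf Proof of Corollary~\ref{cor}.} The formula for $f(\Delta,2)$ follows from Theorems~\ref{lower} and~\ref{upper}. In the first statement, the upper bound follows from Theorem~\ref{explicit}, and Theorem~\ref{lower} gives the lower bound when $M$ exceeds an absolute constant. For the remaining values of $M$, take the complete $\chi$-partite graph with parts of size $s=\lfloor\Delta/(\chi-1)\rfloor$. The leaves of a good set are independent, so it has at most $s$ edges. Hence at least $\binom{\chi}{2}s\ge\chi\Delta/4$ colors are needed.\qed

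\section{Concluding remarks}

1. We leave open whether $f(\Delta,\chi)=(c_0+o(1))\chi\Delta\ln(\Delta/\chi)$ whenever $\chi=o(\Delta)$, even for $\chi=3$. The codegree assumption enters only in Lemma~\ref{samples}(b), where we need an independent set that looks like a binomial random set inside every neighborhood.

\medskip\noindent
2. The graphs in Theorem~\ref{lower} have small codegree but contain short cycles. We have not shown that the same lower bound is attained by graphs of large girth.

\medskip\noindent
3. Cranston~\cite{Cr} asked whether lists of size $O(\Delta\ln\Delta)$ suffice for injective edge-coloring of a bipartite graph with parts $X$ and $Y$. The argument of~\cite{KRX} adapts to show that they do. For each color $c$, put every $x\in X$ into $S_c$ independently with probability $1/\Delta$, and let an edge take any color $c$ from its list for which it lies in $J(S_c,Y)$. With lists of size at least $e\Delta(3\ln\Delta+2)$, an edge fails with probability at most $e^{-2}\Delta^{-3}$. Each failure depends on fewer than $\Delta^3$ others, so the Local Lemma applies. By Corollary~\ref{cor}, the order $\Delta\ln\Delta$ is best possible here too.

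\begin{thebibliography}{99}

\bibitem{ABLP} N. Alon, A. Bar-Noy, N. Linial and D. Peleg, Single round simulation on radio networks, {\em J. Algorithms} 13 (1992), 188--210.

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ADRU} M. Axenovich, P. D\"orr, J. Rollin and T. Ueckerdt, Induced and weak induced arboricities, {\em Discrete Math.} 342 (2019), 511--519.

\bibitem{BCX} P. Bradshaw, A. Clow and J. Xu, Injective edge colorings of degenerate graphs and the oriented chromatic number, arXiv:2308.15654.

\bibitem{CCCD} D. M. Cardoso, J. O. Cerdeira, J. P. Cruz and C. Dominic, Injective edge chromatic index of a graph, arXiv:1510.02626.

\bibitem{Cr} D. W. Cranston, Coloring, list coloring, and painting squares of graphs (and other related problems), arXiv:2210.05915.

\bibitem{FKR} B. Ferdjallah, S. Kerdjoudj and A. Raspaud, Injective edge-coloring of sparse graphs, arXiv:1907.09838.

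\bibitem{GKP} A. Gir\~ao, T. Kittipassorn and K. Popielarz, Generalised majority colourings of digraphs, arXiv:1701.03780.

\bibitem{JAS} O. Johnson, M. Aldridge and J. Scarlett, Performance of group testing algorithms with near-constant tests-per-item, arXiv:1612.07122.

\bibitem{KS} F. Knox and R. \v{S}\'amal, Linear bound for majority colourings of digraphs, arXiv:1701.05715.

\bibitem{KRX} A. Kostochka, A. Raspaud and J. Xu, Injective edge-coloring of graphs with given maximum degree, arXiv:2010.00429.

\bibitem{MT} M. M\'ezard and C. Toninelli, Group testing with random pools: optimal two-stage algorithms, {\em IEEE Trans. Inform. Theory} 57 (2011), 1736--1745.

\bibitem{Sh} J. B. Shearer, On a problem of Spencer, {\em Combinatorica} 5 (1985), 241--245.

\bibitem{TW} L. Tian and R. Wang, Injective edge coloring of graphs with bounded maximum degree, arXiv:2610.04891.

\end{thebibliography}

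\end{document}
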